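# Error bounds, convergence and divergence of the virial series for magnetic moments in a Dirac conductor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The susceptibility of randomly placed spins with a $1/r^3$ exchange has a formal expansion in powers of $(T_0/T)^{2/3}$, which has been stated to converge throughout the paramagnetic phase. We prove a remainder bound at every order for all such models, classical or quantum. It shows that optimal truncation leaves an error $O(e^{-cT/T_0})$. For the Ising ferromagnet in any nonzero field we prove that the series has a positive radius of convergence and continues analytically to all temperatures. In general, however, the series does not converge: we construct a time-reversal invariant model whose coefficients grow factorially.

---

Magnetic adatoms on graphene, or on the surface of a topological insulator, interact through an RKKY exchange that falls off as $J/r^3$. At random positions this coupling is unbounded, so the usual expansion in $1/T$ fails. One can expand in the impurity density $\rho$ instead, as Larkin and Khmel'nitskii did for ordinary metals [1]. Cheianov, Szyniszewski, Burovski, Sherkunov and Fal'ko [2] used replicas to obtain this expansion to all orders in a Dirac conductor. There it is a power series $\sum_n\chi_nz^n$ in $z=(T_0/T)^{2/3}$, with $T_0=J\rho^{3/2}$. They stated that it converges down to a possible ordering transition, but gave no bound on its terms or its remainder.

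The obstacle to such bounds is the presence of rare, strongly coupled clusters, which also cause Griffiths singularities [3]. The closest rigorous results known to us are smoothness and decay of correlations for classical lattice spins with random bonds [4], and a factorial bound on the density expansion of the conductivity of a Poisson medium [5].

In this Letter we prove three statements. (i) For every Dirac-RKKY model at small $z$, and for every $N\ge1$,
$$
\Big|\chi-\sum_{n<N}\chi_nz^n\Big|\le\big(b\,z\,N^{2/3}\big)^N, \tag{1}
$$
where $b$ is an absolute constant. (ii) For the Ising ferromagnet in a field, the series converges at small $z$ and determines the susceptibility at all temperatures. (iii) There are Dirac-RKKY models for which the series diverges at every finite temperature, so the exponent $2/3$ in (1) cannot be replaced by zero.

We measure energies in units of $T$ and lengths in units of $(J/T)^{1/3}$. A finite set $V$ of impurities then has the Hamiltonian
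$$
H=\sum_{\{i,j\}\subset V}K_{ij}G_{ij}-h\sum_{i\in V}\mu_i,\qquad K_{ij}=|\mathbf x_i-\mathbf x_j|^{-3}. \tag{2}
$$
Each impurity has finitely many states. It also carries an independent quenched label $\xi_i$, which takes finitely many values with probabilities $p_\xi$. The two-site operators $G_{ij}$ and the moments $\mu_i$ are Hermitian, with norm at most 1. They may depend on the labels, and $G_{ij}$ may depend on the direction of the bond.

Let $V$ consist of an impurity $0$ at the origin and a Poisson process of density $z$ in a bounded region $\Lambda$. Write $M(V)=\langle\mu_0\rangle$, and let $m_\Lambda$ be its disorder average. The physical susceptibility is proportional to $\chi_\Lambda/T$, where $\chi_\Lambda=\partial_hm_\Lambda$. We write $m$ and $\chi$ for any limit points as $\Lambda\uparrow\mathbb R^2$. The virial coefficients are
$$
m_n=\frac1{n!}\int d\mathbf x_1\cdots d\mathbf x_n\,W(\{0,1,\dots,n\}),\qquad
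W(V)=\sum_{0\in S\subseteq V}(-1)^{|V\setminus S|}M(S), \tag{3}
$$
with the labels averaged, and $\chi_n=\partial_hm_n$. If the total moment commutes with $H$ and has zero mean at $h=0$, then $\chi_n(0)$ is the coefficient $C_{n+1}$ of Ref. [2], up to normalization.

Below, $C$ and $c$ denote positive constants that may change from line to line, and $\kappa=\int d\mathbf x\,(1-e^{-|\mathbf x|^{-3}})=\pi\Gamma(1/3)$.

*The threat to convergence* can be seen from a heuristic estimate, which the proofs do not use. A quenched average involves all powers $q$ of a ratio of Boltzmann weights. For a tight cluster of $n$ spins, the $q$th power is sensitive to any impurity in an area of order $(qn)^{2/3}$. Averaging over these impurities gives a factor $\exp[-cz(qn)^{2/3}]$. At negative $z$ and $q\sim n$, this factor outweighs the probability $\sim|z|^n/n!$ of forming the cluster. A general theory should therefore keep $z$ real and stop the expansion after finitely many steps.

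*A remainder bound for all Dirac-RKKY models* is obtained in this way.

**Theorem 1.** There are absolute constants $b,z_0>0$ such that, for every model (2), every real $h$ and every $N\ge1$, we have $|\chi_N|\le(bN^{2/3})^N$, and Eq. (1) holds for $0\le z\le z_0$.

Choosing $N=\lfloor(ebz)^{-3/2}\rfloor$ makes the error at most $e^{-N}=O(e^{-cT/T_0})$.

The proof needs two lemmas. The first is a stopped version of Penrose's tree partition [6]. Let $M[E]$ be $\langle\mu_0\rangle$ with only the bonds in $E$ switched on. Let $\Delta_e$ be the difference between bond $e$ on and off, and put $\Delta_E=\prod_{e\in E}\Delta_e$.

**Lemma 1.** For every $N\ge1$,
$$
M(V)=\sum_{\substack{0\in S\subseteq V\\ |S|\le N}}W(S)+\sum_\tau\Delta_\tau M[F_\tau]. \tag{4}
$$
Here $\tau$ runs over a family of distinct trees with $N$ bonds that contain $0$, and $F_\tau$ is a set of bonds disjoint from $\tau$. If $|V|=N+1$, the last sum equals $W(V)$.

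*Proof.* We have $M(V)=\sum_E\Delta_EM[\emptyset]$. Since $M[E]$ depends only on the component of $0$, a term vanishes if $E$ has a bond outside that component. By Möbius inversion, the terms in which this component has vertex set $S$ add up to $W(S)$.

Order the bonds and grow a tree from $0$. At each step, examine the first unexamined bond with exactly one end in the tree, and add it if it belongs to $E$. Stop when the tree has $N$ bonds or no such bond is left.

Runs that end with fewer than $N$ bonds have found the whole component of $0$, and they give the first sum in (4). A final tree $\tau$ with $N$ bonds determines its run. It arises exactly when $\tau\subseteq E\subseteq\tau\cup F_\tau$, where $F_\tau$ is the set of unexamined bonds. Summing over these $E$ gives $\Delta_\tau M[F_\tau]$. The last claim follows from $M(V)=\sum_SW(S)$. ∎

We average with the Mecke formula [7]: the mean of a sum over $n$-point subsets of the process is $z^n/n!$ times an integral over those points, and the remaining points are again Poisson. The first sum in (4) thus averages to the first $N$ terms of the virial series, with the integrals restricted to $\Lambda$.

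To estimate the second sum, put $Z=\mathrm{Tr}\,e^{-H}$, $Z_Y=\mathrm{Tr}\,e^{-H+Y}$ and $\langle A\rangle_Y=\mathrm{Tr}(Ae^{-H+Y})/Z_Y$. The operator $Y$ need not be Hermitian. For $t_a\ge0$ with $\sum_at_a=1$, Hölder's inequality for traces gives
$$
\big|\mathrm{Tr}(A_0e^{-t_0H}\cdots A_ke^{-t_kH})\big|\le Z\prod_a\|A_a\|. \tag{5}
$$
Applied to the Dyson series, it shows that $|Z_Y|\ge(2-\sqrt e)Z\ge Z/3$ whenever $\|Y\|\le1/2$.

**Lemma 2.** Let $Y$ act on a nonempty set $U\subseteq V$, with $\|Y\|\le1/2$. Replace each coupling in (2) by any number in $[0,K_e]$. Then
$$
\sum_{j\in V}\big|\langle\mu_j\rangle_Y-\langle\mu_j\rangle\big|\le D(U,V),
$$
where $D$ depends only on the positions. If $V\setminus U$ is Poisson with density $0\le z\le z_0$, the mean of $D$ is at most $C^{|U|}$.

*Proof.* We first group the impurities into strongly coupled blocks. Among all partitions of $V$ that keep $U$ in one block, choose one that minimizes the sum of $K_e$ over inter-block bonds minus the number of blocks. Comparison with coarser and finer partitions gives two properties, familiar from the theory of tree packings [8]:

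(a) The total coupling between any $k$ blocks is at most $k-1$.

(b) If a block is split into $k$ parts, with $U$ kept whole, the total coupling between the parts is at least $k-1$.

For a union $S$ of blocks, let $K^*(S)$ be the total coupling of the inter-block bonds that touch $S$. Apply (a) to the blocks of $S$ together with all outside blocks $B$ whose coupling $K(S,B)$ to $S$ exceeds 1. This gives
$$
K^*(S)\le|S|+\sum_{B\not\subseteq S}\min\{1,K(S,B)\}\le|S|+L(S),\qquad
L(S)=\sum_{y\in V\setminus S}\min\Big\{1,\sum_{x\in S}K_{xy}\Big\}. \tag{6}
$$

Next, regard $U$ as one vertex and open each bond independently with probability $\theta_e=1-e^{-2K_e}$. Each block $B$ is then internally connected with probability at least $2^{-|B|}$. To see this, open the bonds at rates $2K_e$ for a unit time. By (b), $k$ components merge at a total rate of at least $2(k-1)$. The connection time is therefore stochastically at most a sum of independent exponential times with rates $2,4,\dots,2(|B|-1)$. That sum is below 1 with probability $(1-e^{-2})^{|B|-1}$.

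We now use two copies of the system, as in Ref. [9]:
$$
\mathcal N\equiv Z_YZ\big(\langle\mu_j\rangle_Y-\langle\mu_j\rangle\big)
=\mathrm{Tr}\big[(\mu_j\otimes1-1\otimes\mu_j)\,e^{-H+Y}\otimes e^{-H}\big].
$$
Expand $\mathcal N=\sum_E\Delta_E\mathcal N[\emptyset]$ in the inter-block bonds only, switching each bond in both copies at once. Let $S$ be the union of the blocks joined to $U$ by $E$. If $j\notin S$, the trace factorizes and the term vanishes.

If $j\in S$, summing over the bonds outside $S$ gives the factor $Z_{V\setminus S}^2$. Inside $S$, the operator $\Delta_E$ selects the terms of the Dyson series in which every bond of $E$ occurs. By (5), their sum is at most $2\sqrt e\,(Z_S^0)^2\prod_e(e^{2K_e}-1)$ in modulus. Here $Z_S^0$ is the partition function of the decoupled blocks of $S$, and it satisfies $Z_S^0Z_{V\setminus S}\le e^{K^*(S)}Z$.

The sum of $\prod_e(e^{2K_e}-1)$ over bond sets that connect the blocks of $S$ is at most $e^{2K^*(S)}P_S$. Here $P_S$ is the probability that the open inter-block bonds in $S$ connect its blocks. By the estimate on blocks, $2^{-|S|}P_S$ is at most the probability that $S$ itself is connected. This in turn is at most $\sum_{\mathcal F}\prod_{e\in\mathcal F}\theta_e$, where $\mathcal F$ runs over forests on $S$ with exactly one point of $U$ in each tree.

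Dividing by $|Z_Y|Z\ge Z^2/3$, using (6) and summing over $j\in S$, we may take
$$
D(U,V)=10\sum_{U\subseteq S\subseteq V}|S|\,(2e^4)^{|S|}\,e^{4L(S)}\sum_{\mathcal F}\prod_{e\in\mathcal F}\theta_e .
$$

Put $u=|U|$ and $k=|S\setminus U|$, and apply the Mecke formula. Since $\int d\mathbf x\min(1,|\mathbf x|^{-3})=3\pi$, the Poisson mean of $e^{4L(S)}$ is at most $\exp(3\pi e^4z|S|)$. There are $u(u+k)^{k-1}\le k!\,e^{u+k}$ forests, and each integrates to at most $(2^{2/3}\kappa)^k$. The mean of $D$ is therefore at most $\sum_kC^{u+k}z^k$, which proves the lemma for small $z_0$. ∎

*Proof of Theorem 1.* Differentiate (4) in $h$. We have $\partial_hM=\sum_j\partial_{h_0}\langle\mu_j\rangle$, where $h_0$ is a field acting on impurity $0$ alone. Fix a tree $\tau$ with vertex set $U$.

For a bond with $4NK_e>2$, bound the two terms of $\Delta_e$ separately. For every other bond of $\tau$, write $\Delta_e$ as the integral over $[0,K_e]$ of the derivative in its coupling. Apply Cauchy's estimate with radius $1/(4N)$ in these couplings and radius $1/4$ in $h_0$. The complex perturbation acts on $U$ and has norm at most $1/2$, so Lemma 2 gives
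$$
\big|\Delta_\tau\partial_hM[F_\tau]\big|\le4D(U,V)\prod_{e\in\tau}\min(2,4NK_e). \tag{7}
$$
Each bond integrates to $6\pi(2N)^{2/3}\le30N^{2/3}$. There are $(N+1)^{N-1}\le N!\,e^N$ trees on $N+1$ labelled points. The mean remainder is thus at most $4C^{N+1}(30ezN^{2/3})^N$, uniformly in $\Lambda$.

Taking $V=U$ in (7) shows that the integrals for $\chi_N$ converge absolutely and obey the stated bound. We may therefore let $\Lambda\uparrow\mathbb R^2$ in the first $N$ terms, which gives (1). ∎

*Convergence for the Ising ferromagnet.* Let $G_{ij}=-\sigma_i\sigma_j$ and $\mu_i=\sigma_i=\pm1$, which is the main example of Ref. [2]. The factor $N$ in (7) arose because all $N$ bonds had to share one perturbation of bounded norm. In a field, the Lee-Yang theorem lets us impose this restriction separately at each site. Recall that $h$ is the ratio of the field to the temperature.

**Theorem 2.** For $h>0$ the thermodynamic limit $m(z,h)$ exists, and it equals $\sum_nm_n(h)z^n$ for
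$$
z<z_h=\frac1{131}\Big(\frac{h^2}{32+8h}\Big)^{2/3}.
$$
The functions $m$ and $\chi=\partial_hm$ are analytic in a complex neighbourhood of $\{z\ge0,\ h>0\}$. For every $z\ge0$ the zero-field susceptibility, finite or infinite, is
$$
\chi(z,0)=\lim_{h\downarrow0}\ \lim_{\delta\downarrow0}\ \frac1h\sum_{n=0}^\infty\frac{m_n(h)\,z^n}{\Gamma(1+\delta n)}. \tag{8}
$$

We use two standard results.

The first is the Asano-Ruelle contraction theorem [10]. Write a Boltzmann weight as a product of factors $f$. Suppose the partition function of each factor alone is nonzero when the fields on its spins satisfy $\mathrm{Re}\,h_i>a_{f,i}$, including the limits $e^{-2h_i}=0$. Then the full partition function is nonzero for $\mathrm{Re}\,h_i>\sum_fa_{f,i}$. A real ferromagnetic bond has $a_{f,i}=0$.

The second is the two-constants theorem [11]. Let $f$ be analytic for $|t|\le r$, with $|f|\le A_1$ on the circle and $|f|\le A_2$ on a segment $[t_1,r]$, where $t_1\ge0$. Then
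$$
|f(t)|\le A_1^{\omega(t)}A_2^{1-\omega(t)},\qquad \omega(0)=\frac4\pi\arctan\sqrt{t_1/r}. \tag{9}
$$
Here $\omega$ is the harmonic measure of the circle in the slit disc. It is continuous in the open disc and vanishes on the slit.

*Proof of Theorem 2.* Let $h$ be complex, with $a=\mathrm{Re}\,h/4>0$, and put $\eta=a^2/(2+2a)$. Root a tree $\tau$ at $0$, and let $d_i$ be the number of children of site $i$. To each bond whose parent has $d$ children, add a complex coupling $\zeta$ with $|\zeta|\le\eta/d$.

The partition function of this extra factor is
$$
2e^{h_1}\cosh(h_2+\zeta)+2e^{-h_1}\cosh(h_2-\zeta),
$$
where $h_1$ acts on the child and $h_2$ on the parent. Suppose $\mathrm{Re}\,h_2>a/d$. Since $|\zeta|\le a/(2d)$, we have $|\tanh|\le\coth(a/2d)\le1+2d/a$ on the segment joining $h_2\pm\zeta$. The logarithms of the two hyperbolic cosines thus differ by at most $2|\zeta|(1+2d/a)\le2a$. The factor is therefore nonzero for $\mathrm{Re}\,h_1>a$.

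At each site the thresholds add up to at most $2a$, so the full partition function is nonzero for $\mathrm{Re}\,h_i>2a$. Let $\varrho$ be the ratio of the weights of $\sigma_0=-1$ and $\sigma_0=1$. Varying $h_0$ alone shows that $|\varrho|\le e^{-4a}$. Hence $M=(1-\varrho)/(1+\varrho)$ satisfies $|M|\le\coth2a$. Cauchy's estimate now gives
$$
|\Delta_\tau M[F_\tau]|\le\coth(2a)\prod_{e\in\tau}\min(2,\,d_eK_e/\eta),
$$
where $d_e$ refers to the parent end of $e$.

Each bond integrates to at most $12(d_e/\eta)^{2/3}$. There are at most $4^N$ sequences $(d_0,\dots,d_N)$, and at most $N!/\prod_id_i!$ trees for each. Also $\prod_id_i^{2d_i/3}/d_i!\le e^N$, and $48e<131$. Both $|m_N|z^N$ and the mean remainder in (4) are therefore at most $\coth(2a)\,(z/z_{\mathrm{Re}\,h})^N$, uniformly in $\Lambda$. This proves convergence to $m$.

To continue in $z$ we transfer analyticity from strong to weak fields, following an idea of Lebowitz and Penrose [12]. Write $m_\Lambda=\sum_j\alpha_j(z)e^{-2jh}$, where the $\alpha_j$ are entire. Given $r$, choose $h_r$ with $z_{h_r}\ge2r$. Cauchy's estimate on $\mathrm{Re}\,h=h_r$ gives $|\alpha_j(z)|\le Ce^{2jh_r}$ for $|z|\le r$. Each $\alpha_j(z)$ converges there as $\Lambda\uparrow\mathbb R^2$, by dominated convergence.

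For real couplings the contraction theorem gives $|\varrho|\le|e^{-2h}|<1$. So $\mathrm{Re}\,M>0$, and $M=1$ at $e^{-2h}=0$. Carathéodory's coefficient inequality then yields $|\alpha_j(z)|\le2$ for $z\ge0$. By (9) with $t_1=0$,
$$
|\alpha_j(z)|\le Ce^{2jh_r\omega(z)} .
$$
Thus $m_\Lambda$ converges to an analytic function in the region $\mathrm{Re}\,h>h_r\omega(z)$. This region contains all points with $0\le z<r$ and $h>0$, and $r$ is arbitrary.

Mittag-Leffler summation reproduces any function that is analytic near the segment $[0,z]$ [13]. The inner limit in (8) is therefore $m/h$. Finally, $m_\Lambda/h$ increases with $\Lambda$ by Griffiths' inequality, and increases as $h\downarrow0$ by the GHS inequality [14]. These two limits commute, which proves (8). ∎

*A model with a divergent series* can be built from four species. Species 1 and 2 are classical moments with cubic easy axes, $\mathbf s\in\{\pm\mathbf e_x,\pm\mathbf e_y,\pm\mathbf e_\perp\}$. Species 3 and 4 are nonmagnetic defects that induce a uniaxial anisotropy. The nonzero interactions are
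$$
G_{ij}=-\mathbf s_i\cdot\mathbf s_j\ \text{ for }(\xi_i,\xi_j)=(1,2),\qquad
G_{ij}=(s_i^\perp)^2\ \text{ for }(\xi_i,\xi_j)=(1,3),\,(2,4). \tag{10}
$$
We take $\mu_i=s_i^\perp$ on species 1 and $\mu_i=0$ otherwise, and set $h=0$. The model is time-reversal invariant, and by Theorem 1 its susceptibility is bounded for $z\le z_0$.

**Theorem 3.** For Lebesgue-almost every choice of the abundances $(p_1,\dots,p_4)$, the model (10) satisfies
$$
\frac1{54}\le\limsup_{n\to\infty}\frac{\ln|\chi_n|}{n\ln n}\le\frac23 .
$$
In particular, its virial series diverges for every $z\ne0$.

The coefficients have no definite sign, so we argue by contradiction. We form a linear combination of them that falls off with the density of species 4 faster than analyticity would allow.

*Proof.* The upper bound is Theorem 1. Suppose the lower bound fails on a set of positive measure. Then for some $0<\lambda<1/54$ and some $C$, we have $|\chi_n|/p_1\le C^nn^{\lambda n}$ for all $n\ge1$ on a set of positive measure.

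**Step 1: separating the species.** The function $\chi_n/p_1$ is a homogeneous polynomial of degree $n$ in the abundances. By homogeneity the bound holds on a set $\mathcal E\subset[0,1]^4$ of positive volume. The Remez inequality [15] states that the supremum on the cube is at most $(16/|\mathcal E|)^n$ times the supremum on $\mathcal E$. Each coefficient of the polynomial is at most $C^n$ times the supremum on the cube. In particular, the coefficient $A_{kdl}$ of $p_2^kp_3^dp_4^l$ obeys
$$
|A_{kdl}|\le C^nn^{\lambda n},\qquad n=k+d+l\ge1. \tag{11}
$$
Polynomial dependence on parameters was used in a similar way in Ref. [16].

**Step 2: an exact formula.** In $A_{kdl}$ the only impurity of species 1 is the one at the origin. Given its state, the spins of species 2 are independent. For such a spin at $\mathbf x$, put
$$
\gamma=\cosh|\mathbf x|^{-3},\qquad w=\exp\Big(-\sum_{j:\,\xi_j=4}|\mathbf x-\mathbf x_j|^{-3}\Big).
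$$
Its partition function is $4+2\gamma w$ if $\mathbf s_0$ is normal to the plane, and $2+2\gamma+2w$ otherwise. The ratio is
$$
\phi(\mathbf x)=\frac{2+\gamma w}{1+\gamma+w}=1-\frac{(\gamma-1)(1-w)}{1+\gamma+w}. \tag{12}
$$
With $\Phi=\prod_{\xi_j=2}\phi(\mathbf x_j)\prod_{\xi_j=3}e^{-|\mathbf x_j|^{-3}}\in(0,1]$, we obtain
$$
\partial_hM=\langle(s_0^\perp)^2\rangle=\frac{\Phi}{2+\Phi}=-\sum_{q\ge1}\big(-\tfrac12\big)^q\Phi^q .
$$

Taken over species 2 and 3, the alternating sum (3) subtracts 1 from each factor of $\Phi^q$. On integration, each point of species 3 gives $-\kappa q^{2/3}$. Each point of species 2 gives $-X_q$, where $X_q=\int d\mathbf x\,(1-\phi^q)$. Since $0\le1-\phi\le v(\mathbf x)\equiv\min(1,|\mathbf x|^{-6})$,
$$
0\le X_q\le5q^{1/3}. \tag{13}
$$
Let $\mathbb E_t$ average over a Poisson process of species 4 with density $t$ in the plane. We claim that
$$
g_{kd}(t)\equiv\sum_{q\ge1}\big(-\tfrac12\big)^qq^{2d/3}\,\mathbb E_tX_q^k
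=(-1)^{k+d+1}\frac{k!\,d!}{\kappa^d}\sum_lA_{kdl}\,t^l, \tag{14}
$$
and that this function is entire.

Let $k,d\le N$ and $\epsilon=1/(10N)$. For $w=e^{i\vartheta}$ one finds
$$
|1+\gamma+w|^2-|2+\gamma w|^2=2(\gamma-1)(1-\cos\vartheta),
$$
so $|\phi|\le1$ for $|w|\le1$. For $|w|\le3/2$ we have $|1+\gamma+w|\ge\gamma/2$, so $|\partial_w\phi|\le5$ and $|1-\phi|\le5v$. Cauchy's estimate on $|w|=1+\epsilon$ then gives
$$
1-\phi^q=\sum_{j\ge0}\beta_j(\mathbf x)w^j,\qquad|\beta_j|\le5q\,v(\mathbf x)\,e^{5\epsilon q}(1+\epsilon)^{-j}.
$$
A monomial $\prod_{a=1}^kw(\mathbf x_a)^{j_a}$ has the average $e^{-t\psi}$, where
$$
0\le\psi=\int d\mathbf y\,\Big(1-e^{-\sum_aj_a|\mathbf x_a-\mathbf y|^{-3}}\Big)\le\kappa\sum_aj_a^{2/3}.
$$
Its $l$th virial coefficient is $(-\psi)^l/l!$. Since $e^{5\epsilon k}\le\sqrt e<2$, all sums and integrals converge absolutely for every complex $t$. This proves (14).

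Moreover, $\sum_j(1+\epsilon)^{-j}e^{\kappa j^{2/3}}\le e^{CN^2}$, so $|g_{kd}|\le e^{CN^3}$ for $|t|\le1$. The Taylor coefficients of $g_{kd}$ with $l\ge N^3$ are therefore at most $C^l$. By (11), those with $l<N^3$ are at most $e^{CN\ln N}(CN^{3\lambda})^l$. Hence, for large $N$,
$$
|g_{kd}(t)|\le e^{CN\ln N}\quad\text{for }|t|\le r\equiv cN^{-3\lambda},\quad k,d\le N. \tag{15}
$$

**Step 3: selecting one power $q$.** Put $\nu=\lfloor N/\ln N\rfloor$ and $R=5\nu^{1/3}$. With $\mathcal T_\nu$ the Chebyshev polynomial of degree $\nu$, define
$$
Q(u)=\prod_{\substack{1\le j\le N\\ j\ne\nu}}\frac{u-j^{2/3}}{\nu^{2/3}-j^{2/3}},\qquad
P(X)=\frac{\mathcal T_\nu\big(1+\frac2R(\frac15-X)\big)}{\mathcal T_\nu\big(1+\frac2{5R}\big)},
$$
$$
g(t)=(-2)^\nu\sum_{q\ge1}\big(-\tfrac12\big)^qQ(q^{2/3})\,\mathbb E_tP(X_q).
$$
Both polynomials have degree at most $N$ and coefficients at most $e^{CN\ln N}$ in modulus. So $g$ is a linear combination of the $g_{kd}$, and it also obeys (15).

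Among the terms with $q\le N$, only $q=\nu$ survives. For $q>N$,
$$
|Q(q^{2/3})|\le\Big(\frac{q^N}{N!}\Big)^{2/3}\prod_{j\ne\nu}\big|1-(\nu/j)^{2/3}\big|^{-1}\le e^{2q/3+o(N)} .
$$
Indeed, the factors with $j\le2\nu$ are at most $3\nu/|j-\nu|$, so their product is at most $(3e)^{2\nu}$. The product of the others is at most $\exp(C\nu^{2/3}N^{1/3})$. By (13) we also have $|P(X_q)|\le(Cq/\nu)^\nu=e^{o(q)}$, uniformly in $q>N$. Since $e^{2/3}<2$ and $\nu=o(N)$, it follows that
$$
g(t)=\mathbb E_tP(X_\nu)+O(e^{-cN})\quad\text{uniformly in }t\ge0. \tag{16}
$$

**Step 4: the contradiction.** At $t=0$ we have $w=1$ and $X_\nu=0$, so $g(0)\to1$ as $N\to\infty$.

Now let $t\ge t_1\equiv\nu^{-7/18}$, and put $n_0=\nu^{5/6}/64$. The disc of radius $r_0=\nu^{11/18}/8$ about the origin contains on average at least $\pi n_0$ points of species 4. By the Chernoff bound it contains at least $n_0$ of them, except with probability at most $e^{-n_0/2}$. In that case, for $|\mathbf x|\le1$,
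$$
-\ln w\ge\frac{n_0}{(2r_0)^3}=\frac1\nu,\qquad\frac{\gamma-1}{\gamma+2}\ge\frac17 .
$$
Equation (12) then gives $1-\phi\ge1/(14\nu)$, so $X_\nu\ge\pi(1-e^{-1/14})>1/5$.

We have $|P|\le1$ on $[0,R]$. On $[1/5,R]$ the numerator of $P$ has modulus at most 1, while its denominator is at least $\frac12e^{c\nu/\sqrt R}$. Equation (16) therefore yields
$$
|g(t)|\le e^{-c\nu^{5/6}}\quad\text{for }t\ge t_1 .
$$
Since $t_1/r\to0$, Eqs. (9) and (15) give
$$
\ln|g(0)|\le CN\ln N\sqrt{t_1/r}-c\nu^{5/6}
=N^{29/36+3\lambda/2+o(1)}-N^{30/36-o(1)} .
$$
For $\lambda<1/54$ the right side tends to $-\infty$, which contradicts $g(0)\to1$. ∎

The divergence is not tied to probing a single species. If species 2 carries the moment $g_2s^\perp$, then $\chi_n$ is a quadratic polynomial in $g_2$. Its value at $g_2=0$ is a fixed linear combination of its values at any three points. For given abundances as in Theorem 3, the series therefore diverges for all but at most two values of $g_2$.

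We conclude with the scope of these results. Theorem 1 covers every Hamiltonian considered in Ref. [2]. Its proof applies equally to an exchange $r^{-\alpha}$ in dimension $d<\alpha$, with $d/\alpha$ in place of $2/3$. Its constants are not optimized, and it does not reach the ordering temperature. Theorem 3 shows that the $1/r^3$ law and a finite susceptibility do not imply convergence. It holds for almost all abundances, and does not decide particular ones such as the equal weights used in Ref. [2]. The optimal exponent in (1) lies between $1/54$ and $2/3$, and we have not determined it. Whether the zero-field series converges for the Ising ferromagnet, or for the other purely bilinear models of Ref. [2], also remains open. For the Ising ferromagnet, Eq. (8) recovers the susceptibility from the finite-field coefficients in either case.

---

**References**

[1] A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **31**, 958 (1970).

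[2] V. Cheianov, M. Szyniszewski, E. Burovski, Yu. Sherkunov and V. Fal'ko, *Thermodynamics of localized magnetic moments in a Dirac conductor*, arXiv:1112.4096.

[3] R. B. Griffiths, Phys. Rev. Lett. **23**, 17 (1969).

[4] J. Fröhlich and J. Z. Imbrie, Commun. Math. Phys. **96**, 145 (1984); H. von Dreifus, A. Klein and J. F. Perez, *ibid.* **170**, 21 (1995); A. Klein and S. Masooman, *ibid.* **189**, 497 (1997).

[5] M. Duerinckx and A. Gloria, *A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process*, arXiv:2201.01566.

[6] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, edited by T. A. Bak (Benjamin, 1967).

[7] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[8] W. T. Tutte, J. London Math. Soc. **36**, 221 (1961); C. St. J. A. Nash-Williams, *ibid.* **36**, 445 (1961).

[9] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera and J. Eisert, Phys. Rev. X **4**, 031019 (2014); see also J. Fröhlich and D. Ueltschi, J. Math. Phys. **56**, 053302 (2015).

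[10] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971).

[11] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[12] J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968).

[13] G. H. Hardy, *Divergent Series* (Oxford University Press, 1949).

[14] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967); R. B. Griffiths, C. A. Hurst and S. Sherman, *ibid.* **11**, 790 (1970).

[15] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[16] R. Pérez-Marco, Ann. of Math. **157**, 557 (2003).
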